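\documentclass[letterpaper]{JHEP3}
\title{Baryogenesis from brane motion and charge emission in braneworld}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{
We construct a Randall-Sundrum model in which the motion of the brane generates
the baryon asymmetry, although $B-L$ is conserved in five dimensions. The hot
brane emits a charged bulk scalar, and the expansion turns a CP violating phase
which biases the emission. Both effects are derived from an action with at most
two derivatives, and the resulting equations are solved analytically. The baryon
to entropy ratio is proportional to $(M_5/M_4)^{3/2}$, with a calculated
coefficient, and it is insensitive to the reheating temperature and to the
initial data. A phase change of order one gives the observed asymmetry for
$M_5\sim 10^{14}\,{\rm GeV}$.
}
\begin{document}

\section{Introduction and summary}

In gravitational baryogenesis the interaction $(\partial_\mu R)J^\mu/M_*^2$ acts
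as a chemical potential for the baryon number \cite{GB}. Shiromizu and Koyama
\cite{SK} proposed that the Randall-Sundrum (RS) model \cite{RS} with a bulk
complex scalar field supplies both this interaction and the violation of the
baryon number. They estimated
\begin{equation}
\frac{n_B}{s}\sim\frac{1}{f^2}\left(\frac{M_5}{M_4}\right)^{3/2},\qquad
T_D\sim\frac{M_5^{3/2}}{M_4^{1/2}},
\label{old}
\end{equation}
where $M_5$ and $M_4$ are the five and four dimensional Planck scales, $T_D$ is
the decoupling temperature and $f$ is a free parameter. The idea was extended to
two branes in Ref.~\cite{UFS}. Gravitational baryogenesis has also been studied
in Gauss-Bonnet braneworlds \cite{BFS}, most recently in Ref.~\cite{Wh}, where a
separate baryon number violating operator is assumed.

All these works evaluate an equilibrium formula at a decoupling temperature, and
three problems remain. First, the violation found in Ref.~\cite{SK} is
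reversible and leaves no relic charge, as we explain in Sec.~2. Second, the
parameters of Ref.~\cite{SK} give $M_*\sim10^{-16}\,{\rm GeV}$, far below $T_D$.
Third, the curvature-current interaction changes the gravitational equations
\cite{PFM}, and it can make them of higher order and unstable \cite{AD}.

In this paper we give a model which is free from these problems. We keep the
bulk complex scalar of Ref.~\cite{SK}, couple it to brane matter, and let the
phase $\theta$ of the coupling be a bulk field. We obtain three results.
The emission into the bulk drives the brane charge towards {\it one third} of the
value given by the equilibrium formula (Sec.~2). The phase obeys a first order
equation on the brane for any expansion history, and the expansion changes it by
a finite amount $\Delta\theta$ (Sec.~3). The two equations can be integrated
through the whole transition from the high energy to the low energy era
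(Sec.~4), with the result
\begin{equation}
\frac{n_B}{s}=3.0\times10^{-3}\,\alpha\,I(\alpha,\beta)\,\Delta\theta
\left(\frac{M_5}{M_4}\right)^{3/2}.
\label{summary}
\end{equation}
Here $\alpha$ and $\beta$ are dimensionless couplings and $I$ is an explicit
positive function. Thus the power law (\ref{old}) is realised by a different
mechanism, which also fixes its coefficient and sign. We work to leading order
in the couplings and treat the bulk scalars as test fields. The conditions for
this are collected in appendix C.

Several ingredients are known. The escape of charge from a brane was discussed in
Refs.~\cite{DG,DRT}, and the washout of the lepton number by emission in
Ref.~\cite{DGO}. Our rate is computed in the same way as that of the graviton
emission \cite{HM,LSR}. The bias by a rolling field is that of spontaneous
baryogenesis \cite{CK}, which was applied to the radion in Ref.~\cite{ACT}.
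Hiding the opposite charge in a decoupled sector is the idea of Dirac
leptogenesis \cite{Dirac}, and it was combined with a time dependent phase in
Ref.~\cite{BB}. For conformal bulk scalars and for dissipation into the bulk see
Refs.~\cite{conf,Rem}. To our knowledge the three results above are new.

\section{Charge non-conservation from bulk emission}

We take the action $S_{\rm bulk}+S_{\rm brane}$ with
\begin{eqnarray}
S_{\rm bulk}&=&\int d^5x\sqrt{-G}\left[\frac{M_5^3}{2}\,{}^{(5)}R-\Lambda
-|\nabla\Phi|^2-\frac{F^3}{2}\left((\nabla\theta)^2-\frac{15}{4l^2}\theta^2
\right)\right],
\label{bulk}\\
S_{\rm brane}&=&\int d^4x\sqrt{-g}\,\Biggl[-\sigma+{\cal L}_{\rm matter}
-\kappa F^3(\theta-\theta_*)^2\nonumber\\
&&\hspace{2.4cm}-\Biggl(\frac{\lambda e^{i\theta}}{2M_5^{3/2}}
\nabla_\mu\Phi^*\nabla^\mu(\chi^2)+{\rm h.c.}\Biggr)\Biggr].
\label{brane}
\end{eqnarray}
The bulk integral covers both sides of the $Z_2$ symmetric brane. The adS radius
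is $l$, and $\Lambda=-6M_5^3/l^2$, $\sigma=6M_5^3/l$, $M_4^2=lM_5^3$. The
constants $F$ and $\kappa$ have the dimension of mass, and $\lambda$ is real. The
bulk mass of $\theta$ has the conformal value, which is above the
Breitenlohner-Freedman bound $-4/l^2$ \cite{BF}. CP is broken by
$\theta_*\neq0$.

${\cal L}_{\rm matter}$ contains the standard model, a complex singlet scalar
$\chi$ with $B-L=2$, and a Dirac singlet fermion $N$ with $B-L=-1$. The number of
relativistic degrees of freedom is then $g_*=112.25$. A quartic coupling to the
Higgs field keeps $\chi$ thermal. We take the Yukawa coupling $\chi NN$ to be
small, so that it becomes effective only after the asymmetry has been produced.
Then $\chi$ decays to $NN$, and $N$ decays to a lepton and a Higgs boson.
The field $\Phi$ has $B-L=4$, and $B-L$ is an exact symmetry. (The light
neutrinos are Dirac particles, whose right-handed components play no role.) The
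last term of Eq.~(\ref{brane}) is the lowest dimensional coupling of $\Phi$ to
matter which respects $B-L$ and the shift symmetry $\Phi\to\Phi+{\rm const}$.

Let us see why we need this term. The local effective action of Ref.~\cite{SK}
has a conserved $U(1)$ current $\tilde J^\mu$, as is pointed out there. It
differs from the canonical current $J^\mu$ by terms containing the curvature or
additional gradients of the field, and this remains true when the
curvature-current interaction is added. All these terms die out as the universe
expands. The charge of $J^\mu$ at late times therefore equals the initial value
of the conserved charge, and a neutral universe ends up neutral. The quantity
$l^2\dot R$, used there as a reaction rate, describes a reversible change of the
normalisation of $J^\mu$. A relic asymmetry requires an actual flux of charge
into the bulk.

In our model the flux is carried by $\chi\chi\to\Phi$ and its conjugate. We are
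interested in temperatures $T\gg H,\,1/l$, where $H$ is the Hubble parameter.
Then $\Phi$ is emitted into the Kaluza-Klein continuum, and the inverse process
is negligible. When $\theta$ depends on the cosmic time $t$, the two processes
have different rates. To first order in $\dot\theta/T$ and in the asymmetry, the
net number density of $\chi$ obeys (see appendix A)
\begin{equation}
\dot n_\chi+3Hn_\chi=-\Gamma\left(n_\chi-\frac{T^2\dot\theta}{18}\right),
\qquad
\Gamma=\frac{135\,\zeta(\frac52)\zeta(\frac72)}{16\pi^3}\,
\frac{\lambda^2T^4}{M_5^3}.
\label{kinetic}
\end{equation}

If $\Phi$ were in equilibrium with the brane, detailed balance would give the
chemical potential $\mu_\chi=\dot\theta/2$, that is,
$n_\chi=T^2\dot\theta/6$. The stationary value in Eq.~(\ref{kinetic}) is one
third of this. The reason is that the bulk is empty. The chemical potential
changes the occupation of the initial states, while $\dot\theta$ changes the
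amplitude and the final phase space, and no identity relates the two effects. The
number $1/3$ belongs to the vertex in Eq.~(\ref{brane}). An additional vertex
containing $\nabla_\mu\theta$ would change it.

Note that $\Gamma\propto T^4/M_5^3$ scales like $H$ in the high energy era of the
RS cosmology, and falls faster than $H$ afterwards. So the emission switches off
when the energy density $\rho$ drops below $\sigma$. This is the temperature
$T_D$ of Eq.~(\ref{old}).

\section{CP violation from brane motion}

A flat Friedmann brane with scale factor $a(t)$ is a moving boundary
$z=z_b(t)=l/a$ of the region $z>z_b$ in \cite{cosmo}
\begin{equation}
ds^2=\frac{l^2}{z^2}\left(-d\eta^2+d{\bf x}^2+dz^2\right).
\end{equation}
In the $(\eta,z)$ plane its velocity and its unit normal, directed into the bulk,
are
\begin{equation}
u^M=z\left(\sqrt{H^2+l^{-2}},\,-H\right),\qquad
n^M=z\left(-H,\,\sqrt{H^2+l^{-2}}\right).
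\end{equation}
Their sum is null,
\begin{equation}
(u+n)^M\partial_M=zh\,(\partial_\eta+\partial_z),\qquad
h:=\sqrt{H^2+l^{-2}}-H .
\label{null}
\end{equation}

For a homogeneous field the bulk equation is
$\partial_\eta^2\theta=\partial_z^2\theta-3z^{-1}\partial_z\theta
+\frac{15}{4}z^{-2}\theta$. It becomes the flat wave equation for
$z^{-3/2}\theta$, so that
\begin{equation}
\theta=z^{3/2}\left[\psi_{\rm out}(\eta-z)+\psi_{\rm in}(\eta+z)\right].
\label{wave}
\end{equation}
The junction condition is $n^M\partial_M\theta=\kappa(\theta-\theta_*)$. Applying
the operator (\ref{null}) to Eq.~(\ref{wave}), we find on the brane
\begin{equation}
\dot\theta+\kappa(\theta-\theta_*)=\frac32h\,\theta+2hz_b^{5/2}\psi_{\rm in}'.
\end{equation}
For a bounded $\psi_{\rm in}'$ the last term decays as $a^{-5/2}$, and inflation
removes it. We are left with
\begin{equation}
\dot\theta+\kappa(\theta-\theta_*)
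=\frac32\left(\sqrt{H^2+l^{-2}}-H\right)\theta .
\label{phase}
\end{equation}
No gradient expansion has been used, and $H(t)$ is arbitrary.

We assume
\begin{equation}
\beta:=\frac{\kappa l}{2}-\frac34>0 .
\end{equation}
Then all solutions of Eq.~(\ref{phase}) approach each other, since $h\le1/l$.
Inhomogeneous perturbations of the static brane have no unstable mode either. A
bound mode $\propto z^{3/2}e^{-kz}$ with ${\rm Re}\,k>0$ would require
$k=3/(2l)-\kappa$, which is negative. A small $\kappa\sim1/l$ is not spoiled by
loops of the $\lambda$ vertex, because a constant $\theta$ can be absorbed there
into $\Phi$.

For $Hl\gg1$ we have $h\simeq0$, and the phase relaxes to $\theta_*$. For $Hl\ll1$
we have $h\simeq1/l$, and it relaxes to $\theta_\infty=\theta_*+\Delta\theta$,
where
\begin{equation}
\Delta\theta=\frac{3\theta_*}{4\beta}.
\end{equation}
Hence the expansion turns the phase just when the emission is switching off. The
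amount is fixed by the action.

To see the relation to gravitational baryogenesis, we remove $\theta$ from the
vertex by a $B-L$ rotation of the brane fields. This produces a coupling
$(\partial_\mu\theta)J^\mu_{B-L}$. For $\beta\gg1$, Eq.~(\ref{phase}) gives
$\theta\simeq\theta_*(1+3h/2\kappa)$, and the coupling is proportional to
$(\partial_\mu h)J^\mu_{B-L}$. This is a curvature-current interaction in which
$R$ is replaced by the bounded function $h$.

\section{Baryon to entropy ratio}

The Friedmann equation on the brane is $l^2H^2=2\rho/\sigma+(\rho/\sigma)^2$
\cite{cosmo}. In the radiation dominated era its solution is, with $x:=2t/l$,
\begin{equation}
\frac{\rho}{\sigma}=\frac{1}{2x(1+x)},\qquad
lH=\frac{1+2x}{2x(1+x)},\qquad lh=\frac{x}{1+x}.
\end{equation}
From $\rho=\pi^2g_*T^4/30$ we obtain
\begin{equation}
T=\frac{T_D}{[x(1+x)]^{1/4}},\qquad
T_D:=\left(\frac{90}{\pi^2g_*}\right)^{1/4}\frac{M_5^{3/2}}{M_4^{1/2}} .
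\end{equation}

Let us put $\theta=\theta_*+\Delta\theta\,D(x)$. Then Eq.~(\ref{phase}) reads
\begin{equation}
D'+\left[\beta+\frac{3}{4(1+x)}\right]D=\frac{\beta x}{1+x},
\label{Deq}
\end{equation}
and the solution which starts from $\theta_*$ is
\begin{equation}
D(x)=\frac{\beta}{(1+x)^{3/4}}\int_0^xdy\,
\frac{y\,e^{-\beta(x-y)}}{(1+y)^{1/4}} .
\label{Dsol}
\end{equation}
It increases monotonically from $0$ to $1$ (see appendix B).

With the entropy density $s=2\pi^2g_*T^3/45$ and $Y:=n_\chi/s$,
Eq.~(\ref{kinetic}) becomes
\begin{equation}
Y'=-\frac{\alpha}{x(1+x)}\left[Y-\frac{5\,\Delta\theta}{2\pi^2g_*\,lT_D}\,
[x(1+x)]^{1/4}D'\right],
\end{equation}
where
\begin{equation}
\alpha:=\frac{6075\,\zeta(\frac52)\zeta(\frac72)}{16\pi^5}\,
\frac{\lambda^2}{g_*}\simeq1.875\,\frac{\lambda^2}{g_*}.
\end{equation}
The integrating factor is $[x/(1+x)]^\alpha$. Starting from a neutral plasma, we
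find
\begin{equation}
Y(\infty)=\frac{5\,\alpha I\,\Delta\theta}{2\pi^2g_*\,lT_D},\qquad
I(\alpha,\beta):=\int_0^\infty dx\,
\frac{x^{\alpha-3/4}}{(1+x)^{\alpha+3/4}}\,D'(x).
\label{Idef}
\end{equation}
Each $\chi$ carries two units of $B-L$, which its decay passes to the leptons.
The sphalerons then give $B=\frac{28}{79}(B-L)$ \cite{KRS,HT}. We assume that no
entropy is produced later. Since
$lT_D=(90/\pi^2g_*)^{1/4}(M_4/M_5)^{3/2}$, we arrive at
\begin{equation}
\frac{n_B}{s}=\frac{28}{79}\,\frac{5}{\pi^2g_*}
\left(\frac{\pi^2g_*}{90}\right)^{1/4}\alpha\,I(\alpha,\beta)\,\Delta\theta
\left(\frac{M_5}{M_4}\right)^{3/2}.
\label{main}
\end{equation}
For $g_*=112.25$ this is Eq.~(\ref{summary}). It covers both weak
($\alpha\ll1$) and strong ($\alpha\gg1$) washout. The sign of the asymmetry is
that of $\theta_*$.

The integral converges at $x=0$, so the asymmetry is not dominated by the highest
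temperatures. If the radiation era begins at a finite reheating temperature
$T_R\gg T_D$, after an inflation much longer than $l/\beta$, the correction to
$I$ is of order $(T_D/T_R)^4$. We show this in appendix B. There we also prove
that
\begin{equation}
I_0\le I\le\frac{4\beta}{4\beta-5}\,I_0,\qquad
I_0:=B\!\left(\alpha+\frac14,\frac52\right)
-\int_0^\infty dx\,\frac{x^{\alpha-3/4}\,e^{-\beta x}}{(1+x)^{\alpha+11/4}},
\label{bounds}
\end{equation}
where $B$ is the Beta function and the upper bound holds for $\beta>5/4$. In
particular $I\to B(\alpha+\frac14,\frac52)$ as $\beta\to\infty$.

Let us turn to the parameters. As an example we take $\alpha=1/4$, that is,
$\lambda\simeq3.9$, and $\beta=5$. Then $0.54<I<0.73$, and
\begin{equation}
\frac{n_B}{s}=(4.0\mbox{--}5.5)\times10^{-4}\,\Delta\theta
\left(\frac{M_5}{M_4}\right)^{3/2}.
\end{equation}
With $M_4=2.4\times10^{18}\,{\rm GeV}$, the observed value
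$n_B/s=8.7\times10^{-11}$ \cite{Planck} requires
\begin{equation}
M_5=(7\mbox{--}9)\times10^{13}\,(\Delta\theta)^{-2/3}\,{\rm GeV}.
\end{equation}
For $\Delta\theta=1$ we have $T_D\simeq2\times10^{11}\,{\rm GeV}$ and
$1/l\simeq10^5\,{\rm GeV}$, far above the scale probed by tests of Newton's law.
A similar $M_5$ was suggested in Ref.~\cite{UFS}, with an adjustable coefficient
and $M_*\sim1/l\ll T_D$. Here the scales which suppress the interactions, $M_5$
and $F$, can both lie above $T_R$.

A larger coupling does not allow a much lower $M_5$. Indeed,
\begin{equation}
\alpha B\!\left(\alpha+\frac14,\frac52\right)
=\int_0^1dy\,\alpha y^{\alpha-1}\,y^{1/4}(1-y)^{3/2}
\le\max_{0\le y\le1}y^{1/4}(1-y)^{3/2}<0.49 .
\end{equation}
So for $\beta\ge5$ and any $\alpha$, Eqs.~(\ref{main}) and (\ref{bounds}) give
$M_5>3\times10^{13}(\Delta\theta)^{-2/3}\,{\rm GeV}$. The value
$M_5\sim10^8\,{\rm GeV}$ of Ref.~\cite{SK} cannot be reached with a phase change
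of order one.

\appendix
\section{The derivation of the emission rate}

At energies much above $H$ and $1/l$, the brane is a flat wall at $y=0$ in a flat
bulk. The even modes of $\Phi$, normalised on the whole $y$ axis, are
$\cos(my)/\sqrt\pi$ with $m>0$. For a future timelike four-momentum $P$, the sum
over the final states gives
\begin{equation}
\int_0^\infty\frac{dm}{\pi}\,2\pi\delta(P^2+m^2)=\frac{1}{\sqrt{-P^2}} .
\end{equation}
Let $p=p_1+p_2=(E,{\bf p})$ be the momentum of the incoming pair. On the time
scale $1/T$ the phase is linear in $t$. The factor $e^{i\theta}$ then gives the
emitted particle the momentum $P_\pm=(E\mp\dot\theta,{\bf p})$, where the upper
sign refers to $\chi\chi\to\Phi$ and the lower sign to its conjugate. The modulus
of the vertex is $\lambda|P_\pm\cdot p|/M_5^{3/2}$. Including the factor $1/2$
for identical particles, the rates per volume are
\begin{equation}
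\gamma_\pm=\frac{\lambda^2}{2M_5^3}\int
\frac{d^3p_1}{(2\pi)^32E_1}\frac{d^3p_2}{(2\pi)^32E_2}\,
f_\pm(E_1)f_\pm(E_2)\,\frac{(P_\pm\cdot p)^2}{\sqrt{-P_\pm^2}},
\end{equation}
with $f_\pm(E)=[e^{(E\mp\mu_\chi)/T}-1]^{-1}$. The crossed channels are closed at
$\dot\theta=0$ and do not contribute at first order in $\dot\theta$.

We write $q^2:=-p^2=4E_1E_2\xi$, where $\xi\in[0,1]$ is the squared sine of half
the angle between the momenta. The measure becomes
$E_1E_2\,dE_1dE_2d\xi/16\pi^4$. To first order in $\dot\theta$,
\begin{equation}
\frac{(P_\pm\cdot p)^2}{\sqrt{-P_\pm^2}}
=\frac{(q^2\mp E\dot\theta)^2}{\sqrt{q^2\mp2E\dot\theta}}
=q^3\mp\dot\theta\,(E_1+E_2)\,q .
\end{equation}
The angular integrals are $\int d\xi\,q^3=\frac{16}{5}(E_1E_2)^{3/2}$ and
$\int d\xi\,q=\frac43(E_1E_2)^{1/2}$. For the energy integrals we use
\begin{equation}
\int_0^\infty dE\,E^kf_\pm=a_k\pm k\mu_\chi a_{k-1},\qquad
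a_k:=k!\,\zeta(k+1)\,T^{k+1},
\end{equation}
to first order in $\mu_\chi$. Then
\begin{equation}
\gamma_\pm=\frac{\lambda^2}{32\pi^4M_5^3}\left[\frac{16}{5}a_{5/2}^2
\pm a_{5/2}\,a_{3/2}\left(16\mu_\chi-\frac83\dot\theta\right)\right].
\end{equation}
Each reaction removes two particles, and
$a_{5/2}a_{3/2}=\frac{45\pi}{32}\zeta(\frac52)\zeta(\frac72)T^6$. Therefore
\begin{equation}
\dot n_\chi+3Hn_\chi=-2(\gamma_+-\gamma_-)
=-\frac{45\,\zeta(\frac52)\zeta(\frac72)}{16\pi^3}\,
\frac{\lambda^2T^6}{M_5^3}\left(\mu_\chi-\frac{\dot\theta}{6}\right).
\end{equation}
With $n_\chi=\mu_\chi T^2/3$ this is Eq.~(\ref{kinetic}). The curvature
corrections which we dropped are even under charge conjugation. They slightly
change the coefficients, but cannot give a source when $\dot\theta=0$.

Weighting the same integrals with $E_1+E_2$, we find the energy loss per volume
and time, $Q=2\lambda^2a_{7/2}a_{5/2}/5\pi^4M_5^3$. Hence
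\begin{equation}
\frac{Q}{\rho}=\frac{35\,\zeta(\frac92)}{2\pi^2g_*\zeta(\frac52)}\,\Gamma
\simeq\frac{\Gamma}{80}.
\label{loss}
\end{equation}
The brane exchanges charge much faster than it loses energy.

\section{The bounds on the integral and the initial data}

Since $y(1+y)^{-1/4}$ is increasing, Eq.~(\ref{Dsol}) gives
$0\le D\le x/(1+x)$. Differentiating Eq.~(\ref{Deq}), we find that
$r:=(1+x)^2D'$ satisfies
\begin{equation}
r'+\beta r=\beta+\frac34D+\frac{5r}{4(1+x)},\qquad r(0)=0 .
\label{req}
\end{equation}
This is a linear first order equation with a positive source, so $r\ge0$. Then
$r'+\beta r\ge\beta$, and $r\ge1-e^{-\beta x}$.

For $\beta>5/4$ put $c=4\beta/(4\beta-5)$ and $r_+=c(1-e^{-\beta x})$. Since
$c>1$,
\begin{equation}
r_+'+\beta r_+=\beta+\frac{5c}{4}
\ge\beta+\frac{3x}{4(1+x)}+\frac{5c}{4(1+x)}
\ge\beta+\frac34D+\frac{5r_+}{4(1+x)} .
\end{equation}
Thus $r_+$ is a supersolution of Eq.~(\ref{req}), and $r\le r_+$. Inserting the
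two bounds on $r$ into Eq.~(\ref{Idef}), we obtain Eq.~(\ref{bounds}).

For $\alpha=1/4$ we have $I_0=3\pi/8-A_3$, where
$A_n:=\int_0^\infty dx\,x^{-1/2}(1+x)^{-n}e^{-\beta x}$. Here
$A_0=\sqrt{\pi/\beta}$ and $A_1=\pi e^\beta{\rm erfc}\sqrt\beta$, and integration
by parts gives $nA_{n+1}=(n-\frac12-\beta)A_n+\beta A_{n-1}$. For $\beta=5$ we
get $A_0=0.79267$, $A_1=0.72987$ and $A_3=(83A_1-70A_0)/8=0.637$. So $I_0=0.541$
and $c=4/3$, as used in the text.

Next, let the radiation era begin at $x_R\simeq(T_D/T_R)^4$. Suppose that it is
preceded by a period of length $\Delta t$ with $H\ge H(x_R)$, and hence
$h\le x_R/l$, which is otherwise arbitrary. Equation (\ref{phase}) can be written
as
\begin{equation}
\frac{d}{dt}(\theta-\theta_*)=-\left(\kappa-\frac32h\right)(\theta-\theta_*)
+2\beta h\,\Delta\theta,\qquad \kappa-\frac32h\ge\frac{2\beta}{l}.
\end{equation}
For any initial value $\theta_i$ it follows that
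\begin{equation}
|\theta(x_R)-\theta_*|\le e^{-2\beta\Delta t/l}\,|\theta_i-\theta_*|
+x_R|\Delta\theta| .
\end{equation}
Once the first term is negligible, $D$ differs at $x_R$ from the solution
(\ref{Dsol}) by an amount $d$ with $|d|\le2x_R$. The difference then evolves as
$d\,[(1+x_R)/(1+x)]^{3/4}e^{-\beta(x-x_R)}$. The weight in Eq.~(\ref{Idef}) is at
most $x^{-3/4}$, so $I$ changes by at most
\begin{equation}
\left(\beta+\frac34\right)|d|\int_0^\infty dy\,y^{-3/4}e^{-\beta y}=O(x_R).
\end{equation}
The omitted interval $0<x<x_R$ contributes $O(x_R^{5/4})$, because $D'=O(x)$
there.

\section{The range of validity}

We estimate here the effects which we have neglected. The numbers refer to the
example of Sec.~4 with $\Delta\theta=1$, $T_R=4T_D$ and $F=M_5/30$.

{\it The plasma.} We have $H/T\lesssim10^{-5}$, so the local rates apply, and a
perturbative Higgs coupling can keep $\chi$ thermal. Its thermal mass $m_T$ gives
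corrections of relative order $m_T/T$. A $\chi NN$ coupling of order $10^{-4}$ is
ineffective near $T_D$. For singlet masses of $10^5$--$10^6\,{\rm GeV}$ it
reaches equilibrium while $\chi$ is relativistic, so the decay produces no
entropy. Reactions with an additional $\theta$ quantum are suppressed by
$(T/F)^3\lesssim0.05$ and by phase space.

{\it Returning particles.} In the high energy era an emitted particle can meet
the brane again, typically once in a Hubble time \cite{HM,LS}. The absorption
probability per encounter is of order $\lambda^2(T/M_5)^3<10^{-4}$. Grazing
particles return more often, but their absorption probability is proportional to
the cube of the normal momentum. The occupation numbers in the bulk are of the
same small order, so stimulated emission is also negligible.

{\it The force on the phase.} The plasma adds
$-(\dot n_\chi+3Hn_\chi)/4F^3$ to the right-hand side of Eq.~(\ref{phase}). By
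Eq.~(\ref{kinetic}) this does not raise the order of the equation. Its relative
size is $\Gamma T^2/72F^3\lesssim10^{-8}$.

{\it The energy loss.} By Eq.~(\ref{loss}), the plasma loses the fraction
$(\alpha/80)\ln(1+1/x_R)\simeq0.02$ of its energy. This is comparable to the loss
to bulk gravitons \cite{HM,LSR,LS}, and corrects the background at the level of a
few percent. If this fraction survived as dark radiation, it would contribute
$\Delta N_{\rm eff}\simeq0.05$. We have not calculated the surviving part. It can
be reduced by lowering $\alpha$, at the price of a larger $M_5$.

{\it The gravity of the phase.} Near the brane, the stress tensor of $\theta$ is
smaller than $|\Lambda|$ by a factor of order
$\delta:=F^3\theta_\infty^2/M_5^3\simeq2\times10^{-3}$. The field grows as
$z^{3/2}$ into the bulk, but only the causal past of the brane matters. Along the
brane $d(\eta+z)/dt=z_bh$. So a point in the past of the brane at time $t$, lying
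on the outgoing ray which left it at $t'$, satisfies
\begin{equation}
\frac{z}{z_b(t')}\le1+\frac12\int_{t'}^{t}dt''\,\frac{a(t')}{a(t'')}\,h(t'')
\le1+\frac x4+O(x_R^2).
\end{equation}
The test field solution is therefore valid until $x_1\sim\delta^{-1/3}$. Later
the higher order terms of the bulk potential matter. We assume that they provide
a minimum, so that the bulk settles into a domain wall ending in adS spacetime,
with $\sigma$ tuned in that state and with a further variation of $\theta$ on the
brane of at most order $\Delta\theta$. The weight in Eq.~(\ref{Idef}) is below
$x^{-3/2}$. These late times then change $I$ by at most
$O(x_1^{-3/2})=O(\delta^{1/2})$, and Eq.~(\ref{main}) does not depend on the
details of the potential as $\delta\to0$.

\begin{thebibliography}{99}
\bibitem{GB} H.~Davoudiasl, R.~Kitano, G.~D.~Kribs, H.~Murayama and
P.~J.~Steinhardt, Phys.\ Rev.\ Lett.\ {\bf 93} (2004) 201301.
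\bibitem{SK} T.~Shiromizu and K.~Koyama, JCAP {\bf 0407} (2004) 011
[hep-ph/0403231].
\bibitem{RS} L.~Randall and R.~Sundrum, Phys.\ Rev.\ Lett.\ {\bf 83} (1999) 4690.
\bibitem{UFS} T.~Uesugi, S.~Fujii and T.~Shiromizu, hep-ph/0504120.
\bibitem{BFS} M.~C.~Bento, R.~Gonz\'alez Felipe and N.~M.~C.~Santos,
hep-ph/0504113.
\bibitem{Wh} I.~B.~Whittingham, arXiv:2610.38188.
\bibitem{PFM} D.~S.~Pereira, B.~A.~Fernandes and J.~P.~Mimoso, arXiv:2603.11837.
\bibitem{AD} E.~V.~Arbuzova and A.~D.~Dolgov, Phys.\ Lett.\ B {\bf 769} (2017)
171.
\bibitem{DG} G.~Dvali and G.~Gabadadze, Phys.\ Lett.\ B {\bf 460} (1999) 47.
\bibitem{DRT} S.~L.~Dubovsky, V.~A.~Rubakov and P.~G.~Tinyakov, Phys.\ Rev.\ D
{\bf 62} (2000) 105011; JHEP {\bf 0008} (2000) 041.
\bibitem{DGO} D.~A.~Demir, T.~Gherghetta and K.~A.~Olive, hep-ph/0209003.
\bibitem{HM} A.~Hebecker and J.~March-Russell, hep-ph/0103214.
\bibitem{LSR} D.~Langlois, L.~Sorbo and M.~Rodr\'{\i}guez-Mart\'{\i}nez,
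hep-th/0206146.
\bibitem{CK} A.~G.~Cohen and D.~B.~Kaplan, Phys.\ Lett.\ B {\bf 199} (1987) 251.
\bibitem{ACT} G.~L.~Alberghi, R.~Casadio and A.~Tronconi, hep-ph/0310052.
\bibitem{Dirac} K.~Dick, M.~Lindner, M.~Ratz and D.~Wright, Phys.\ Rev.\ Lett.\
{\bf 84} (2000) 4039.
\bibitem{BB} K.~R.~S.~Balaji and R.~H.~Brandenberger, hep-ph/0407090.
\bibitem{conf} {\it Conformal matter in warped backgrounds}, hep-ph/0301075.
\bibitem{Rem} M.~Remazeilles, arXiv:0807.4238.
\bibitem{BF} P.~Breitenlohner and D.~Z.~Freedman, Annals Phys.\ {\bf 144} (1982)
249.
\bibitem{cosmo} P.~Kraus, JHEP {\bf 9912} (1999) 011; D.~Ida, JHEP {\bf 0009}
(2000) 014.
\bibitem{KRS} V.~A.~Kuzmin, V.~A.~Rubakov and M.~E.~Shaposhnikov, Phys.\ Lett.\ B
{\bf 155} (1985) 36.
\bibitem{HT} J.~A.~Harvey and M.~S.~Turner, Phys.\ Rev.\ D {\bf 42} (1990) 3344.
\bibitem{Planck} Planck Collaboration, Astron.\ Astrophys.\ {\bf 641} (2020) A6.
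\bibitem{LS} D.~Langlois and L.~Sorbo, hep-th/0306281.
\end{thebibliography}

\end{document}
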